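\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\co}{\mathrm{c}_{\mathrm o}^*}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[A block Schur-Horn theorem]{An infinite dimensional block Schur-Horn theorem and majorization with a shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

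\begin{abstract}
We extend the Schur-Horn Theorem for positive compact operators from diagonals to block diagonals. For infinitely many blocks of arbitrary sizes, we characterize by inequalities of Horn-Klyachko type the eigenvalue lists of a positive compact operator and of its diagonal blocks. For blocks of bounded size we determine the block diagonals of the unitary orbit itself, for every dimension of the kernel. The case of $1\times1$ blocks is the setting of the theorem of Kaftal and Weiss and of the recently solved kernel problem. In that case we also find that the orthostochastic matrix of Kaftal and Weiss can be taken to have finitely many nonzero entries in each row and column. An example shows that the description of the unitary orbit fails when the block sizes are unbounded.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

By the theorems of Schur \cite{Sch} and Horn \cite{Ho}, the diagonals of a selfadjoint matrix are the vectors majorized by its eigenvalue list. Gohberg and Markus \cite{GM} and Arveson and Kadison \cite{AK} found the analogue for positive trace class operators. For general positive compact operators the answer came in three stages, according to the dimension of the kernel. Let $\co$ be the cone of nonincreasing sequences that converge to $0$.

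\begin{theorem}\label{T:1.1}
Let $\xi,\eta\in\co$ be strictly positive, with $\sum_{k\le n}\xi_k\le\sum_{k\le n}\eta_k$ for all $n$ and $\sum\xi_k=\sum\eta_k\le\infty$.
\begin{enumerate}
\item[(i)] \textbf{Kaftal and Weiss} \cite{KW}. $\xi$ is the diagonal of $U^*(\diag\eta) U$ for some orthogonal matrix $U$.
\item[(ii)] \textbf{Loreaux and Weiss} \cite{LW}. $\xi$ is a diagonal of $\diag\eta\oplus0_\infty$ if and only if for every $p$ one has $\sum_{k\le n+p}\xi_k\le\sum_{k\le n}\eta_k$ for all large $n$.
\item[(iii)] \textbf{Bownik and Jasper} \cite{BJ3}. $\xi$ is a diagonal of $\diag\eta\oplus0_1$ if and only if there is a nonincreasing $\theta$ with $0\le\theta\le\eta$, $\theta_n/\eta_n\to0$, $\sum_{k\le n}\xi_k\le\sum_{k<n}\eta_k+\theta_n$ for all $n$, and $\sum(\theta_n-\theta_{n+1})/\eta_n<\infty$.
\end{enumerate}
\end{theorem}

The paper \cite{BJ3} treats all finite dimensional kernels and, together with \cite{BJ1}, describes the diagonals of every compact selfadjoint operator. A solution of the kernel problem, with applications to noncompact operators, is also given by Zhao \cite{Zh}.

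In this paper we replace diagonal entries by diagonal blocks. Fix a decomposition $H=\bigoplus_{m\ge1}H_m$ and let $E$ be the operation of taking the block diagonal. For $A\in K(H)^+$ let $s(A)\in\co$ be its eigenvalue list, $\mathscr U(A)$ its unitary orbit, and $\mathscr V(A):=\{G\in K(H)^+\mid s(G)=s(A)\}$. We want to describe $E(\mathscr V(A))$ and $E(\mathscr U(A))$.

For matrices this is a form of Horn's problem on the eigenvalues of sums (see \cite{LP}, \cite{Ma}), which was solved by Klyachko \cite{Kl} and Knutson and Tao \cite{KT}; see the survey \cite{Fu}. For finitely many compact summands, Horn's problem was solved by Friedland \cite{Fri} in the trace class and by Bercovici, Li and Timotin \cite{BLT} in general. Theorem \ref{T:1.1} concerns infinitely many summands and keeps track of the kernel, and we know of no earlier result of that kind for blocks.

Majorization has to be replaced by the Horn-Klyachko inequalities, which we use in the following form. For a finite dimensional space $X$ of sequences, $\first X$ is the set of positions of the first nonzero entries of the nonzero vectors of $X$. If the sequences are finitely supported, $\last X$ is defined likewise. Let $T$ be a matrix with rows indexed by $\N$ and columns by $\N\times\N$, and let $T_m$ consist of the columns $(m,i)$, $i\in\N$. A \emph{graded subspace} is a finite dimensional space $V=\bigoplus V_m$, where $V_m$ consists of finitely supported complex column vectors with indices $(m,i)$. For such a $V$, and for a finite dimensional space $W$ of finitely supported complex row vectors, set
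\begin{align*}
I(V)&:=\{(m,i)\mid i\in\last V_m\},& K_T(V)&:=\first(TV),\\
J_T(W)&:=\{(m,i)\mid i\in\first(WT_m)\},& L(W)&:=\last W.
\end{align*}
A matrix is \emph{generic} if its entries are algebraically independent over $\mathbb Q$. Fix a real generic $\Theta$. We call $(I(V),K_\Theta(V))$ a \emph{Horn pair} and, if $W\ne0$, we call $(L(W),J_\Theta(W))$ a \emph{dual pair}. These pairs do not depend on $\Theta$. We write $\eta(K)$ and $\xi(I)$ for sums over index sets.

\begin{definition}\label{D:1.2}
Let $\eta\in\co$ and let $\xi=\langle\xi_{m,i}\rangle$ have \emph{blocks} $\xi_m:=\langle\xi_{m,i}\rangle_i\in\co$.
\begin{itemize}
\item $\eta$ \emph{majorizes} $\xi$ ($\xi\prec\eta$) if $\xi(I)\le\eta(K)$ for every Horn pair $(I,K)$.
\item The \emph{dual inequalities} are $\eta(L)\le\xi(J)$, for all dual pairs $(L,J)$.
\item Suppose that every $\xi_m$ is nonzero and finitely supported, and let $p\in\mathbb Z_+$. Then $\eta$ \emph{majorizes $\xi$ with shift $p$} ($\xi\prec_{(p)}\eta$) if $\xi\prec\eta$ and there are a summable sequence $w\ge0$ and an $N\ge p$ such that
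\begin{equation}\label{e:shift}
\eta(K)-\xi(I)\ \ge\ \sum_{k\notin K}\big((1-w_k)\eta_{k-p}-\eta_k\big)_+
\end{equation}
for every Horn pair for which $I$ lies in the support of $\xi$ and contains the supports of $\xi_1,\dots,\xi_N$.
\item $\xi\prec_{(\infty)}\eta$ if $\xi\prec_{(p)}\eta$ for all $p$.
\end{itemize}
\end{definition}

For blocks of length one, $\prec$ is ordinary majorization. In general $\prec_{(0)}$ is the same as $\prec$. Let $A\in K(H)^+$, let $B=\bigoplus B_m$ with $B_m\in K(H_m)^+$, and put $\eta:=s(A)$ and $\xi_m:=s(B_m)$. Our results are the following.
\begin{itemize}
\item For blocks of arbitrary sizes, $B\in E(\mathscr V(A))$ if and only if $\xi\prec\eta$ and the dual inequalities hold. If $\sum\|B_m\|=\infty$, then $\xi\prec\eta$ suffices (Theorem \ref{T:4.2}).
\item For blocks of bounded size, $B$ injective and $p:=\dim\ker A<\infty$, we have $B\in E(\mathscr U(A))$ if and only if $\xi\prec_{(p)}\eta$, $\tr B=\tr A$, and the dual inequalities are strict. The last two conditions are automatic if $\tr B=\infty$. The case $p=\infty$ and noninjective $B$ are also settled (Theorem \ref{T:7.1}, Remark \ref{R:7.3}).
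\item For $p=0$ the orthogonal matrix can be chosen with finitely many nonzero entries in each row and column. This sharpens Theorem \ref{T:1.1}(i) already for $1\times1$ blocks (Corollary \ref{C:7.2}).
\item The description of $E(\mathscr U(A))$ fails for finite blocks of unbounded size, even when $p=0$ and $\sum\|B_m\|=\infty$ (Example \ref{E:7.4}). We do not know what the description is in that case.
\end{itemize}

The proofs use neither Theorem \ref{T:1.1} nor the solution of Horn's problem, but they borrow several ideas. Section \ref{S:3} combines the minimization method of Kempf and Ness \cite{KN}, in a form close to \cite{Kl} and \cite{Fra}, with the interpolation argument of \cite[Section 3]{BLT}. For $1\times1$ blocks, the use of a compression and of a product of eigenvalue ratios to detect the kernel, as in Section \ref{S:5}, is found in \cite{BJ3}. The main new step is in Section \ref{S:6}. There we show that a generic matrix can be cut down to a staircase pattern without violating any inequality. The pattern keeps the limit matrix orthogonal, and it lets us insert kernel vectors without changing the diagonal blocks.

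\section{Notations and preliminaries on Horn pairs}\label{S:2}

We identify $\C^k$ with the sequences supported in $[1,k]$, and write $Q_k$ for the projection onto it. The first $k$ rows of $T$ form the matrix $T^{[k]}$. The sets $\first X$ and $\last X$ have $\dim X$ elements and increase with $X$. Summation by parts gives
\begin{equation}\label{e:parts}
\begin{split}
\eta(K_T(V))&=\sum_k(\eta_k-\eta_{k+1})\rank(T^{[k]}|_V),\\
\xi(I(V))&=\sum_{m,i}(\xi_{m,i}-\xi_{m,i+1})\dim(V_m\cap\C^i),
\end{split}
\end{equation}
and there are similar formulas for $\xi(J_T(W))$ and $\eta(L(W))$. Let
\[
\Ann_k(T,V):=\{y\in\C^k\mid yT^{[k]}V=0\}.
\]
For $W=\Ann_k(T,V)$ we have
\begin{equation}\label{e:ann}
L(W)=[1,k]\setminus K_T(V),\qquad J_T(W)\cap I(V)=\emptyset .
\end{equation}
The first identity is a dimension count. The second holds because a vector that starts at position $i$ cannot annihilate a vector that ends at position $i$.

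\begin{lemma}\label{L:2.1}
\begin{enumerate}
\item[(i)] All generic complex matrices give the same Horn pairs and dual pairs.
\item[(ii)] If $0\ne y\in\C^k$, then $y\Theta$ has fewer than $k$ zero entries.
\item[(iii)] If $W\subset\C^k$ has dimension $d$, then $\first(W\Theta_m)=[1,d]$ for all but at most $dk$ values of $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A field automorphism of $\C$ carries one generic matrix to any other, and it preserves ranks.

(ii) All minors of $\Theta$ are nonzero.

(iii) The coordinates of a basis of $W$ generate a field $F$ of transcendence degree at most $dk$. If the conclusion fails for $m$, then the entries of the leading $k\times d$ corner of $\Theta_m$ are algebraically dependent over $F$. If this happens for $t$ blocks, a count of transcendence degrees gives $tdk\le dk+t(dk-1)$, that is, $t\le dk$.
\end{proof}

A \emph{realization} of $(\xi,\eta)$ is a matrix $S$ with
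\[
SS^*=\diag\eta,\qquad S_m^*S_m=\diag\xi_m\quad\text{for all }m.
\]
Then $G:=S^*S$ has eigenvalue list $\eta$ and diagonal blocks $\diag\xi_m$, and $A_m:=S_mS_m^*$ satisfy $s(A_m)=\xi_m$ and $\sum A_m=\diag\eta$ strongly. Conversely, a positive compact $G$ with these eigenvalue lists gives a realization. Take the matrix of $G^{1/2}$ with respect to eigenvectors of $G$ and of its blocks for the nonzero eigenvalues, and complete it by zeros. A strongly convergent sum $\sum A_m$ with these eigenvalue lists gives such a $G$, namely $(A_l^{1/2}A_m^{1/2})_{l,m}$.

\begin{proposition}\label{P:2.2}
Let $S$ be a realization of $(\xi,\eta)$.
\begin{enumerate}
\item[(i)] $\xi\prec\eta$ and the dual inequalities hold.
\item[(ii)] If infinitely many $\xi_m$ are nonzero and some dual inequality is an equality, then the restriction of $S$ to the closed span of the coordinates in the support of $\xi$ has infinite dimensional kernel.
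\end{enumerate}
\end{proposition}
\begin{proof}
(i) Approximate $S$ entrywise by generic matrices. For each of them choose a graded subspace with the given Horn pair $(I,K)$. These subspaces lie in a fixed finite dimensional space, so a subsequence converges to a graded $V$ with
\[
\dim(V_m\cap\C^i)\ge|\{j\le i\mid(m,j)\in I\}|,\qquad \rank(S^{[k]}|_V)\le|K\cap[1,k]|.
\]
Let $P$ be the projection onto $V$. Write $S=(\diag\eta)^{1/2}U$, with $U$ a contraction whose rows vanish where $\eta$ does. Then $\|Q_kUP\|_2^2\le\rank(S^{[k]}|_V)$, and summation by parts gives
\[
\xi(I)\le\sum_m\tr\big((\diag\xi_m)P_{V_m}\big)=\tr(S^*SP)\le\eta(K).
\]
The same limit argument for a dual pair $(L,J)$ gives a projection $P$ of rank $d=|L|$ with $\eta(L)\le\tr(SS^*P)$ and $\tr(S_mS_m^*P)\le\sum_{(m,i)\in J}\xi_{m,i}$ for each $m$. Summing over $m$ gives $\eta(L)\le\xi(J)$.

(ii) By Lemma \ref{L:2.1}(iii), equality forces $\tr(S_mS_m^*P)=\xi_{m,1}+\dots+\xi_{m,d}$ for all large $m$. If $\xi_m\ne0$, this is the equality case of Ky Fan's inequality, so the range of $P$ contains an eigenvector of $S_mS_m^*$ for $\xi_{m,1}$. Hence $S$ maps an infinite dimensional space of vectors carried by the support of $\xi$ into the range of $P$.
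\end{proof}

\begin{remark}\label{R:2.3}
(i) A pair $(I,K)$ is a Horn pair when a product of Schubert cells, one for each block, meets a Schubert cell in general position. By Kleiman's transversality theorem this is a nonvanishing condition on Littlewood-Richardson coefficients; see \cite{Fu}. We do not need this description. Our dual inequalities correspond to the Horn inequalities of \cite{BLT}, and $\xi\prec\eta$ to their reverse inequalities.

(ii) If $\xi\prec\eta$, then $\sum_{m\in\mathcal M}\xi_{m,1}\le\eta([1,|\mathcal M|])$ for every finite $\mathcal M$. Hence $\xi_{m,1}\le\eta_1$ and $\xi_{m,1}\to0$.
\end{remark}

\section{The orthogonal matrix of a finite majorization}\label{S:3}

In this section $H=\bigoplus_{m\le N}\R^{r_m}$ has finite dimension $n$, subspaces are real, and $T$ is a real invertible $n\times n$ matrix whose rows we regard as vectors of $H$. Complements of index sets are taken within the $n$ rows or columns. The vectors $\xi_m\in\R^{r_m}$ and $\eta\in\R^n$ are nonnegative and nonincreasing. Here and below, $H^l:=H_1\oplus\dots\oplus H_l$.

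We say that a matrix $U$ \emph{follows} $T$ if, whenever the span of the first $k$ rows of $T$ is contained in $H^l$ or contains $H^l$, the same is true for $U$. Multiplying $T$ on the left by an invertible lower triangular matrix, or on the right by an invertible block diagonal upper triangular matrix, changes neither these inclusions nor the set of pairs $(I(V),K_T(V))$.

\begin{lemma}\label{L:3.1}
Suppose that $\sum\xi_{m,i}=\sum\eta_k$ and that $\xi(I(V))<\eta(K_T(V))$ for all graded $V\ne0,H$. Then $E(U^*(\diag\eta) U)=\diag\xi$ for some orthogonal $U$ that follows $T$.
\end{lemma}
\begin{proof}
Put $\eta_{n+1}=\xi_{m,r_m+1}=0$. For a positive definite block diagonal $P$, let $P_{m,i}$ be the leading $i\times i$ corner of its $m$-th block and set
\[
\Phi(P):=\sum_k(\eta_k-\eta_{k+1})\log\det\big(T^{[k]}P^{-1}T^{[k]*}\big)+\sum_{m,i}(\xi_{m,i}-\xi_{m,i+1})\log\det P_{m,i}.
\]
By the equality of the sums, $\Phi(cP)=\Phi(P)$ for $c>0$.

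Let $X\ge0$ be block diagonal, and let $V_a$ be its spectral subspace for $(a,\infty)$. By the Cauchy-Binet formula in an eigenbasis of $X$, each determinant in $\Phi(e^{-sX})$ is a positive combination of exponentials in $s$. So $\Phi(e^{-sX})$ is convex in $s$. The dominant exponent is found by choosing eigenvectors greedily. It is $\int_0^\infty\rank(T^{[k]}|_{V_a})\,da$ for the first kind of determinant and $-\int_0^\infty\dim((V_a)_m\cap\R^i)\,da$ for the second. By \eqref{e:parts},
\[
\lim_{s\to\infty}\frac{\Phi(e^{-sX})}s=\int_0^\infty\big(\eta(K_T(V_a))-\xi(I(V_a))\big)\,da,
\]
which is positive unless $X$ is scalar. Thus the open sets $\{X\mid\Phi(e^{-sX})>\Phi(1)\}$, which increase with $s>0$, cover the unit sphere of the symmetric block diagonal matrices of trace zero. By compactness one of them covers it, and so $\Phi$ attains its minimum.

Write a minimizer as $(gg^*)^{-1}$ with $g$ block diagonal and upper triangular. The function $\Phi$ built from $Tg$ at $P$ differs by a constant from the original one at $(g^*)^{-1}Pg^{-1}$. So we may assume that $P=1$ is a minimizer. Let $\Pi_k$ be the projection onto the span of the first $k$ rows of $T$. Differentiating $\Phi(e^{-sX})$ at $s=0$ gives
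\[
\sum_k(\eta_k-\eta_{k+1})\tr(\Pi_kX)=\tr((\diag\xi) X)
\]
for every symmetric block diagonal $X$. Obtain $U$ by applying the Gram-Schmidt process to the rows of $T$. Then $\sum_k(\eta_k-\eta_{k+1})\Pi_k=U^*(\diag\eta) U$, and the lemma follows.
\end{proof}

\begin{proposition}\label{P:3.2}
Let $0\le\eta^-\le\eta$ be nonincreasing. Suppose that for every graded $V$, with $I:=I(V)$ and $K:=K_T(V)$,
\begin{equation}\label{e:two}
\xi(I)\le\eta(K)\qquad\text{and}\qquad\eta^-(K^c)\le\xi(I^c).
\end{equation}
Then $E(U^*(\diag\hat\eta) U)=\diag\xi$ for some orthogonal $U$ that follows $T$ and some $\hat\eta$, not necessarily monotone, with $\eta^-\le\hat\eta\le\eta$.
\end{proposition}
\begin{proof}
We use induction on $n$. Move $\eta$ along the segment toward $\eta^-$ for as long as the first inequalities in \eqref{e:two} hold. Then one of them is an equality for some $V\ne0$. This is clear if we stop before $\eta^-$, since there are finitely many pairs. If we reach $\eta^-$, it holds for $V=H$, by the second inequality for $V=0$. If $H$ is the only such $V$, apply Lemma \ref{L:3.1}.

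Otherwise take such a $V\ne0,H$. By triangular operations on both sides we may assume that $V$ is spanned by the coordinate vectors in $I$ and, by \eqref{e:ann}, that the rows in $K^c$ vanish on $V$. With rows $K,K^c$ and columns $I,I^c$,
\[
T=\begin{pmatrix}T'&*\\0&T''\end{pmatrix}.
\]
The pairs of $T'$ are pairs of $T$. If $(I'',K'')$ is a pair of $T''$, then $(I\cup I'',K\cup K'')$ is a pair of $T$. Since $\xi(I)=\eta(K)$, the hypotheses hold for $T'$ with both bounds equal to $\eta|_K$, and for $T''$ with bounds $\eta^-|_{K^c}$ and $\eta|_{K^c}$. Take the direct sum of the two solutions.

This sum follows $T'\oplus T''$, and $T'\oplus T''$ follows $T$. Indeed, the first kind of inclusion says that a corner of $T$ vanishes, and the second says that a corner of $T^{-1}$ vanishes. Passing to $T'\oplus T''$ only replaces entries of $T$ and of $T^{-1}$ by zeros.
\end{proof}

\section{An extension of the Horn-Klyachko Theorem to infinite sums}\label{S:4}

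The next lemma explains why one family of inequalities suffices in the nonsummable case: small summands can absorb any excess.

\begin{lemma}\label{L:4.1}
Let $\Lambda:=\diag\eta$, and suppose that $\sum\xi_{m,1}=\infty$ and $\xi_{m,1}\to0$. If there are real positive compact $A_m$ with $s(A_m)=\xi_m$ and $\sum A_m\le\Lambda$, then there are such operators with $\sum A_m=\Lambda$.
\end{lemma}
\begin{proof}
The set $\mathcal X$ of all such sequences $\langle A_m\rangle$ is completely metrizable in the product of the norm topologies. Let $f_k$ be the standard basis of $\ell^2$. By Baire's theorem it is enough to show that for all $k$ and $\epsilon>0$ the open set defined by $\sum_m(A_mf_k,f_k)>\eta_k-\epsilon$ is dense.

Take a point of $\mathcal X$. Let $C:=\Lambda-\sum A_m$ and $r:=(Cf_k,f_k)$; we may assume $r>0$. The vector $v:=r^{-1/2}Cf_k$ satisfies $vv^*\le C$ and $(v,f_k)^2=r$. Put $x:=v/\|v\|$. Given $N$ and $\delta>0$, choose a finite set $\mathcal M\subset(N,\infty)$ with
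\[
(1-\delta)\|v\|^2\le\sum_{m\in\mathcal M}\xi_{m,1}\le\|v\|^2 .
\]
For $m\in\mathcal M$ let $z$ be a unit vector whose span contains $A_m^{1/2}x$. The operator $A_m^{1/2}(1-zz^*)A_m^{1/2}$ annihilates $x$, and its $i$-th eigenvalue is at least $\xi_{m,i+1}$. Lowering its eigenvalues gives $0\le C_m\le A_m$ with $C_mx=0$ and $s(C_m)=\langle\xi_{m,2},\xi_{m,3},\dots\rangle$.

Replace $A_m$ by $\xi_{m,1}xx^*+C_m$ for $m\in\mathcal M$. The new sum is at most $\sum A_m+vv^*\le\Lambda$, so we are still in $\mathcal X$, and the first $N$ terms are unchanged. The $k$-th diagonal entry of the new sum is at least
\[
\eta_k-\delta r-\sum_{m>N}(A_mf_k,f_k),
\]
which exceeds $\eta_k-\epsilon$ for small $\delta$ and large $N$.
\end{proof}

\begin{theorem}\label{T:4.2}
Let $\eta,\xi_1,\xi_2,\ldots\in\co$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] There are positive compact $A_m$ with $s(A_m)=\xi_m$ whose sum converges strongly to a compact operator with eigenvalue list $\eta$.
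\item[(ii)] For every $B=\bigoplus B_m$ with $B_m\ge0$ compact and $s(B_m)=\xi_m$, there is a positive compact $G$ with $s(G)=\eta$ and $E(G)=B$.
\item[(iii)] $(\xi,\eta)$ has a real realization.
\item[(iv)] $\xi\prec\eta$ and the dual inequalities hold.
\end{enumerate}
If $\sum_m\xi_{m,1}=\infty$, the dual inequalities can be omitted. If $\sum\xi_{m,i}<\infty$, they can be replaced by $\sum\xi_{m,i}=\sum\eta_k$.
\end{theorem}
\begin{proof}
By Section \ref{S:2}, (iii) implies (i) and (ii), and each of these implies (iv) and the equality of the sums. We prove (iii), assuming $\xi\prec\eta$ and one of the following:
\begin{enumerate}
\item[(a)] $\sum\xi_{m,1}=\infty$;
\item[(b)] $\sum\xi_{m,i}=\sum\eta_k<\infty$;
\item[(c)] $\sum\xi_{m,1}<\infty$ and the dual inequalities hold.
\end{enumerate}
Fix $N$, and let $T$ be the submatrix of $\Theta$ with columns $m,i\le N$ and rows $k\le N^2$. Its pairs are Horn pairs, so the first inequalities in \eqref{e:two} hold. In cases (a) and (b) take $\eta^-:=0$. In case (c) take
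\[
\eta^-:=(\eta-\epsilon_N)_+,\qquad \epsilon_N:=\sum_{m\le N}\xi_{m,N+1}+\sum_{m>N}\xi_{m,1}\longrightarrow0.
\]
To check the second inequalities in case (c), let $k$ be the number of $j\le N^2$ with $\eta_j>\epsilon_N$, and let $W:=\Ann_k(\Theta,V)$. By \eqref{e:ann}, and since $J_\Theta(W)$ has $\dim W$ elements in each block,
\[
\eta^-(K^c)+\epsilon_N\dim W=\eta(L(W))\le\xi(J_\Theta(W))\le\xi(I^c)+\epsilon_N\dim W .
\]

Proposition \ref{P:3.2} now gives $S^{(N)}:=(\diag\hat\eta)^{1/2}U$, which we complete by zeros. For fixed $m$, the part of $S^{(N)}_m$ beyond row $k$ has norm at most $\eta_{k+1}^{1/2}$, and the part beyond column $i$ has norm at most $\xi_{m,i+1}^{1/2}$. So along a subsequence each $S_m^{(N)}$ converges in norm to some $S_m$. The operators $A_m:=S_mS_m^*$ are real, $s(A_m)=\xi_m$, and $\sum A_m\le\diag\eta$.

In case (b) equality holds because the traces agree. In case (c) it holds by dominated convergence, since $\|S_m^{(N)}\|^2\le\xi_{m,1}$ and $\eta^-\to\eta$. In case (a), apply Remark \ref{R:2.3}(ii) and Lemma \ref{L:4.1}. A real decomposition $\diag\eta=\sum A_m$ gives a real realization.
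\end{proof}

\section{Majorization with a shift and the kernel}\label{S:5}

From now until Example \ref{E:7.4}, $1\le\dim H_m\le R$ for all $m$, and $\xi_m$ has exactly $\dim H_m$ nonzero terms. We identify $H_m$ with the span of the corresponding coordinate vectors, consider only graded subspaces of $H$, and put $n(l):=\dim H^l$. The inclusions $V\supset H^l$ and $V\subset H^l$ depend only on $I(V)$, so we also say that a pair \emph{contains} $H^l$ or \emph{lies in} $H^l$. A Horn pair that contains $H^l$ has $K\supset[1,n(l)]$.

\begin{proposition}\label{P:5.1}
Let $G\in K(H)^+$ satisfy $s(G)=\eta$ and $E(G)=\diag\xi$. If $\dim\ker G\ge p$ with $p$ finite, then $\xi\prec_{(p)}\eta$.
\end{proposition}
\begin{proof}
We know that $\xi\prec\eta$. If $\eta$ has finite support, the right side of \eqref{e:shift} vanishes for large $N$. So let $\eta>0$, and write $G=U^*\Lambda U$ with $\Lambda=\diag\eta$ and $U$ a co-isometry.

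Let $F\subset\ker G$ have dimension $p$. Choose $N\ge p$ so that the projection onto $H^N$ is injective on $F$, and let $\Pi$ be the projection onto the image of $F$. No nonzero vector of this image is orthogonal to $F$, and $UF=0$. Hence $Z:=U\Pi U^*$ has norm less than $1$. Let
\[
\zeta:=s\big((1-\Pi)G(1-\Pi)\big)=s(C),\qquad C:=\Lambda^{1/2}(1-Z)\Lambda^{1/2}.
\]
Since $Z$ has rank at most $p$, we have $\eta_{k+p}\le\zeta_k\le\eta_k$. The product $\zeta_1\cdots\zeta_n$ is at least the determinant of the leading $n\times n$ corner of $C$, which is at least $(1-\|Z\|)^p\eta_1\cdots\eta_n$. Therefore $w_{k+p}:=1-\zeta_k/\eta_k$ is summable.

The operator $C$ is injective. Apply Ky Fan's inequality for $\Lambda=C+\Lambda^{1/2}Z\Lambda^{1/2}$ to the span of the first $n$ eigenvectors of $C$, and let $n\to\infty$. This gives
\begin{equation}\label{e:loss}
\tr(\Pi G)=\tr(\Lambda^{1/2}Z\Lambda^{1/2})\le\sum_k(\eta_k-\zeta_k)=\eta([1,p])-\sum_{k>p}(\zeta_{k-p}-\eta_k).
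\end{equation}

Now consider $G':=(1-\Pi)G(1-\Pi)+\eta_1\Pi$. Its eigenvalue list consists of $p$ copies of $\eta_1$ followed by $\zeta$. Its diagonal blocks for $m>N$ are those of $G$, and its trace over $H^N$ exceeds that of $G$ by $p\eta_1-\tr(\Pi G)$. For a Horn pair that contains $H^N$, Proposition \ref{P:2.2} applied to $G'$ gives
\[
\xi(I)-\tr(\Pi G)\le\sum_{k\in K,\ k>p}\zeta_{k-p}.
\]
Together with \eqref{e:loss} this yields $\eta(K)-\xi(I)\ge\sum_{k\notin K}(\zeta_{k-p}-\eta_k)$. The terms are nonnegative, so this is \eqref{e:shift}.
\end{proof}

In the other direction, kernel vectors will be produced one at a time by the following lemma.

\begin{lemma}\label{L:5.2}
Let $\beta,\zeta\in\co$ be strictly positive, with $\beta_k\ge\zeta_k\ge\beta_{k+1}$ for all $k$ and $\prod\zeta_k/\beta_k>0$. Let $C:=\diag\beta\oplus0_1$. Then there is a real unit vector $v$, not orthogonal to $\ker C$, such that $(Cv,v)=\sum(\beta_k-\zeta_k)$ and the compression of $C$ to $v^\perp$ is injective with eigenvalue list $\zeta$.
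\end{lemma}
\begin{proof}
By the converse of Cauchy's interlacing theorem \cite{FP}, there is a real unit vector $x_n\oplus c_n\in\R^n\oplus\R$ such that the compression of $\diag\langle\beta_1,\dots,\beta_n,0\rangle$ to its orthogonal complement has eigenvalues $\zeta_1,\dots,\zeta_n$. Taking determinants gives $c_n^2=\prod_{k\le n}\zeta_k/\beta_k$. With $z_n:=(\diag\beta)^{1/2}x_n$, the matrix $\diag\langle\beta_1,\dots,\beta_n\rangle-z_nz_n^*$ has the same eigenvalues, and so $\|z_n\|^2=\sum_{k\le n}(\beta_k-\zeta_k)$.

Along a subsequence, $x_n$ converges weakly to some $x$ with $\|x\|<1$, and $z_n$ converges in norm to $z:=(\diag\beta)^{1/2}x$. Hence $s(\diag\beta-zz^*)=\zeta$. Take $v:=x\oplus(1-\|x\|^2)^{1/2}$. The compression to $v^\perp$ has the same nonzero eigenvalues as $C^{1/2}(1-vv^*)C^{1/2}=(\diag\beta-zz^*)\oplus0$. It is injective because $v^\perp\cap\ker C=0$. Finally, $(Cv,v)=\|z\|^2$.
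\end{proof}

\section{Staircase matrices}\label{S:6}

In this section $\eta$ is strictly positive and $\xi_{m,1}\to0$. Each matrix $T$ is obtained from the columns of $\Theta$ in $H$ by replacing some entries in finitely many rows by zeros. The \emph{pairs of $T$} are the pairs $(I(V),K_T(V))$, and the \emph{slack} of such a pair is
\[
\Delta_T(V):=\eta(K_T(V))-\xi(I(V)).
\]
Since the block sizes are bounded, $\xi$ is summable if and only if $\sum\xi_{m,1}<\infty$.

\begin{lemma}\label{L:6.1}
Suppose that $T$ agrees with $\Theta$ beyond row $\kappa$.
\begin{enumerate}
\item[(i)] $K_T(V)$ has $\dim V$ elements and is contained in $[1,\kappa+R\dim V]$.
\item[(ii)] If $\dim V>R^2D$, then $[1,D]\setminus K_T(V)$ has fewer than $\kappa+R$ elements.
\item[(iii)] If all slacks are nonnegative, then for all $l$ and $D$,
\[
\xi\big(I(H^l)\setminus I(V)\big)\le\Delta_T(V)+\eta\big([1,D]\setminus K_T(V)\big)+n(l)\eta_D .
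\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) $V$ lies in the span of at most $R\dim V$ coordinate vectors. The $R\dim V$ rows that follow row $\kappa$ are injective on this span.

(ii) Otherwise $\Ann_D(T,V)$ contains an $R$-dimensional space $W$ of vectors that vanish on $[1,\kappa]$. By Lemma \ref{L:2.1}(iii) and \eqref{e:ann}, $V_m=0$ for all but $RD$ values of $m$. Then $\dim V\le R^2D$.

(iii) Use $\Delta_T(V+H^l)\ge0$. The set $K_T(V+H^l)$ consists of $K_T(V)$ and at most $n(l)$ further indices.
\end{proof}

\begin{definition}\label{D:6.2}
$(T,\eta)$ is \emph{regular} if all slacks are nonnegative and for every $l$ there are $c>0$ and $l'$ such that $\Delta_T(V)\ge c$ unless $V\supset H^l$ or $V\subset H^{l'}$.
\end{definition}

By Lemma \ref{L:6.1}(i), only finitely many pairs lie in $H^{l'}$. So in the regular case the nonzero slacks of the pairs that do not contain $H^l$ are bounded away from $0$.

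\begin{lemma}\label{L:6.3}
Suppose that $\xi\prec\eta$, that $\sum\xi_{m,i}=\sum\eta_k$, and that all dual inequalities are strict. Then $(\Theta,\eta)$ is regular.
\end{lemma}
\begin{proof}
Otherwise there are $l$ and graded subspaces $V_n$ with $V_n\not\supset H^l$, $V_n\not\subset H^n$ and $\Delta_\Theta(V_n)\to0$. Passing to a subsequence, we have two cases.

Suppose that $\dim V_n\le d$. Choose $N$ with $d\sup_{m>N}\xi_{m,1}\le\eta_{Rd}/2$. For $n\ge N$ the space $V_n\cap H^N$ is smaller than $V_n$. By Lemma \ref{L:6.1}(i),
\[
\Delta_\Theta(V_n)\ge\Delta_\Theta(V_n\cap H^N)+\eta_{Rd}-\eta_{Rd}/2\ge\eta_{Rd}/2,
\]
a contradiction.

Suppose that $\dim V_n\to\infty$. We may assume that the complements of the sets $K_n:=K_\Theta(V_n)$ converge pointwise to a set $O$. By Lemma \ref{L:6.1}(ii), $O$ is finite. By Lemma \ref{L:6.1}(iii), for every $N$,
\begin{equation}\label{e:O}
\limsup_n\xi\big(I(H^N)\setminus I(V_n)\big)\le\eta(O).
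\end{equation}
Taking $N=l$ shows that $O\ne\emptyset$. Let $k:=\max O$ and $W_n:=\Ann_k(\Theta,V_n)$. For large $n$ we have $L(W_n)=O$, and $J_\Theta(W_n)$ is disjoint from $I(V_n)$.

If $\xi$ is nonsummable, then by Lemma \ref{L:2.1}(ii) fewer than $k$ of the indices $(m,1)$ belong to $I(V_n)$. This contradicts \eqref{e:O} for large $N$.

Let $\xi$ be summable. By the analogues of \eqref{e:parts}, the function $\xi(J_\Theta(W))-\eta(L(W))$ is lower semicontinuous on the compact set of nonzero subspaces $W\subset\C^k$. It is positive, so it has a positive minimum $\gamma$. The equality of the sums gives
\[
\Delta_\Theta(V_n)=\xi\big(I(H)\setminus I(V_n)\big)-\eta(\N\setminus K_n)\ge\gamma-\eta\big((k,\infty)\setminus K_n\big)\longrightarrow\gamma,
\]
again a contradiction. Here $I(H)$ is the support of $\xi$.
\end{proof}

To \emph{cut a row at $N$} is to replace its entries outside $H^N$ by zeros. We say that $T$ is \emph{cut along} $(\Sigma,N)$ if the rows with indices in $\Sigma$ form a basis of $H^N$ and all other rows are those of $\Theta$. Thus $\Theta$ is cut along $(\emptyset,0)$.

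\begin{lemma}\label{L:6.4}
Let $T$ be cut along $(\Sigma,N_0)$, let $(T,\eta)$ be regular, and let $\kappa$ exceed every element of $\Sigma$. Obtain $T''$ from $T$ by cutting at $N$ the rows in
\[
\Sigma'':=[1,\kappa]\cup(M-n(N)+\kappa,\,M].
\]
If $N$ is large enough, and $M$ is large enough depending on $N$, then the following hold.
\begin{enumerate}
\item[(i)] $T''$ is cut along $(\Sigma'',N)$ and its leading $n(N)\times n(N)$ corner is invertible. Its pairs that contain $H^N$ are exactly the Horn pairs that contain $H^N$.
\item[(ii)] There is a $c>0$ such that every pair of $T''$ is a pair of $T$ or has slack at least $c$. In particular, $(T'',\eta)$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $l\ge N_0$ with $n(l)\ge\kappa$. We take $N>l$ and $M\ge2n(N)$. Let $T'$ be obtained from $T$ by cutting only the rows $1,\dots,\kappa$ at $N$.

\emph{Step 1: pairs that contain the first blocks.} Take $n(l)$ rows that include $\Sigma$ and restrict them to $H^l$. The resulting square matrix is block triangular with an invertible and a generic diagonal block, so it is invertible. The same is true with $N$ in place of $l$. This proves the first two claims of (i).

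Suppose that the leading $n(l)\times n(l)$ corner of a matrix is invertible, and let $Y$ be its Schur complement. Then the set $K$ of $H^l\oplus V'$ is $[1,n(l)]\cup(n(l)+K_Y(V'))$. For $\Theta$, $T$ and $T'$ the matrix $Y$ is generic, because the lower right corner consists of entries of $\Theta$ that occur nowhere else. By Lemma \ref{L:2.1}(i), these three matrices have the same pairs containing $H^l$.

For $T''$ use the corner $T_{11}$ of size $n(N)$, so that $Y=T_{22}-T_{21}T_{11}^{-1}T_{12}$. The nonzero rows of $T_{12}$ form a generic matrix $X$ with $n(N)-\kappa$ rows. The $n(N)-\kappa$ cut rows of $T_{22}$ are zero, and the corresponding rows of $Y$ form $-CX$. Here $C$ is the product of generic rows of $T_{21}$ with $n(N)-\kappa$ columns of $T_{11}^{-1}$, so $C$ is invertible. Thus each column of $Y$ is an invertible linear transform of the corresponding columns of $X$ and of the uncut rows of $T_{22}$, with coefficients in the field generated by $T_{11}$ and $T_{21}$. Hence $Y$ is generic, and (i) follows.

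\emph{Step 2: from $T$ to $T'$.} Let $c$ and $l'\ge l$ be given by the regularity of $(T,\eta)$ at $l$. Put
\[
d:=n(l')+1,\qquad \epsilon:=\tfrac12\min\{1,c,\eta_{\kappa+Rd}\},
\]
and take $N\ge l'$. If $V\supset H^l$ or $V\subset H^N$, then the pair of $V$ for $T'$ is a pair of $T$. We show that, for large $N$, all other $V$ have $\Delta_{T'}(V)\ge\epsilon$. Write $V=V'\oplus V''$ with $V'\subset H^N$ and $0\ne V''\perp H^N$, and note that $T'V'=TV'$.

Suppose first that $\xi(I(V''))\le\epsilon$. If $V'\not\subset H^{l'}$, then $\Delta_{T'}(V)\ge\Delta_T(V')-\epsilon\ge\epsilon$. If $V'\subset H^{l'}$, add to $V'$ one line from a block of $V''$. By Lemma \ref{L:6.1}(i) this adds to $K$ an index not exceeding $\kappa+Rd$. Hence $\Delta_{T'}(V)\ge\Delta_T(V')+\eta_{\kappa+Rd}-\epsilon\ge\epsilon$. If $\xi$ is summable, this covers every $V$ once $N$ is large.

Suppose now that $\xi$ is nonsummable and $\xi(I(V''))>\epsilon$. Independently of $N$ and $V$, choose $D\ge\kappa$, $N_1$ and $D'$, in this order, so that
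\[
\kappa\eta_D\le\epsilon,\qquad\sum_{N_0<m\le N_1}\xi_{m,1}\ge(D+2\kappa+R)\eta_1+2,\qquad n(N_1)\eta_{D'}\le1 .
\]
Since $\dim V>\epsilon/\sup_{m>N}\xi_{m,1}$, we may take $N\ge N_1$ so large that $\dim V>R^2D'$. The matrices $T$ and $T'$ differ in at most $\kappa$ rows. So the ranks of $T^{[k]}|_V$ and $T'^{[k]}|_V$ differ by at most $\kappa$.

If every vector of $\Ann_D(T',V)$ is supported in $\Sigma$, then $\Ann_D(T',V)\subset\Ann_D(T,V)$. The ranks then do not decrease for $k\le D$, and \eqref{e:parts} gives
\[
\Delta_{T'}(V)\ge\Delta_T(V)-\kappa\eta_D\ge c-\epsilon\ge\epsilon .
\]
Otherwise some $y\in\Ann_D(T',V)$ has a nonzero entry outside $\Sigma$. On the blocks $N_0<m\le N$ the rows in $\Sigma$ vanish and the other rows are uncut. By Lemma \ref{L:2.1}(ii) and \eqref{e:ann}, fewer than $D$ of the indices $(m,1)$ in these blocks belong to $I(V)$. Since $\xi_{m,1}\le\eta_1$, Lemma \ref{L:6.1}(ii) and (iii) give
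\[
(2\kappa+R)\eta_1+2\le\xi\big(I(H^{N_1})\setminus I(V)\big)\le\Delta_T(V)+(\kappa+R)\eta_1+1 .
\]
Therefore $\Delta_{T'}(V)\ge\Delta_T(V)-\kappa\eta_1\ge1$. This proves (ii) for $T'$ in place of $T''$.

\emph{Step 3: from $T'$ to $T''$.} Let $c'$ and $N'$ be given by the regularity of $(T',\eta)$ at $N$. The pairs of $T''$ that contain $H^N$ are pairs of $T'$, by Step 1. So are those that lie in $H^{N'}$, by Lemma \ref{L:6.1}(i), provided that $M-n(N)\ge\kappa+R\,n(N')$. The two matrices differ in at most $n(N)$ rows, all beyond row $M-n(N)$. So for every other $V$, \eqref{e:parts} gives
\[
\Delta_{T''}(V)\ge c'-n(N)\,\eta_{M-n(N)},
\]
which is at least $c'/2$ for large $M$.
\end{proof}

Next we modify $\eta$ so as to use up one unit of shift. Fix a summable $w$ with $0\le w\le1$. We say that $\eta$ \emph{has shift $q$} if \eqref{e:shift} holds, with $p=q$ and this $w$, for all Horn pairs that contain some fixed $H^l$. Shift $q+1$ implies shift $q$.

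\begin{lemma}\label{L:6.5}
Let $(T,\eta)$ be regular and let $\eta$ have shift $1$. Suppose that for large $l$ the pairs of $T$ that contain $H^l$ are Horn pairs.
\begin{enumerate}
\item[(i)] Only finitely many pairs of $T$ have slack zero.
\item[(ii)] Suppose that $\eta_\kappa>\eta_{\kappa+1}$ and that $\kappa\notin K$ for each of these pairs. For $M'>\kappa$ define $\tilde\eta$ by $\tilde\eta_k:=\eta_k$ for $k\le M'$, $k\ne\kappa$, and
\begin{align*}
\tilde\eta_k&:=\max\{\eta_k,\ (1-w_k-2^{-k})\eta_{k-1}\}\quad(k>M'),\\
\tilde\eta_\kappa&:=\eta_\kappa-\tau,\qquad\tau:=\sum_{k>M'}(\tilde\eta_k-\eta_k).
\end{align*}
For large $M'$, the sequence $\tilde\eta$ is in $\co$ and strictly positive, and $(T,\tilde\eta)$ is regular. If $\eta$ has shift $q+1$, then $\tilde\eta$ has shift $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $l$ so large that the pairs of $T$ that contain $H^l$ are Horn pairs and satisfy \eqref{e:shift} with $p=1$.

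(i) These pairs have positive slack. Otherwise $\eta_k\ge(1-w_k)\eta_{k-1}$ for all large $k$, which contradicts $\eta_k\to0$. By regularity, the remaining pairs of slack zero lie in some $H^{l'}$.

(ii) We may assume that $n(l)\ge\kappa$. We have $\eta_k\le\tilde\eta_k\le\eta_{k-1}$ for $k>M'$, and hence $\tau\le\eta_{M'}$. So $\tilde\eta$ is monotone and positive for large $M'$. Write $\Delta$ and $\tilde\Delta$ for the slacks of a pair with respect to $\eta$ and $\tilde\eta$.

Consider a pair that does not contain $H^l$. If $\Delta=0$, then $\kappa\notin K$ and $\tilde\Delta\ge0$. Otherwise $\Delta$ is bounded away from $0$, and $\tilde\Delta\ge\Delta-\tau\ge\Delta/2$ for large $M'$.

For a pair that contains $H^l$ we have $\kappa\in K$, so \eqref{e:shift} gives
\begin{equation}\label{e:tilde}
\tilde\Delta=\Delta-\sum_{k\notin K}(\tilde\eta_k-\eta_k)\ \ge\sum_{k\notin K,\ \tilde\eta_k>\eta_k}2^{-k}\eta_{k-1}\ \ge0 .
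\end{equation}
Suppose in addition that $\Delta\ge c>0$, and choose $D$ with $\eta_D\le c/2$. If some $k\le D$ occurs in the last sum, then $\tilde\Delta\ge2^{-D}\eta_D$. If none does, then $\tilde\Delta\ge\Delta-\eta_D\ge c/2$. Thus a positive lower bound on $\Delta$ always gives one on $\tilde\Delta$, and $(T,\tilde\eta)$ is regular.

Finally let $\eta$ have shift $q+1$, and consider a Horn pair that contains $H^l$ with $l$ large. By the identity in \eqref{e:tilde},
\[
\tilde\Delta\ge\sum_{k\notin K}\big(\max\{\eta_k,(1-w_k)\eta_{k-q-1}\}-\tilde\eta_k\big).
\]
The maximum is at least $\tilde\eta_k$. It is also at least $(1-w_k)\tilde\eta_{k-q}$, because $\tilde\eta_{k-q}\le\eta_{k-q-1}$. So $\tilde\eta$ has shift $q$.
\end{proof}

\section{Block diagonals of compact operators}\label{S:7}

\begin{theorem}\label{T:7.1}
Let $H=\bigoplus_{m\ge1}H_m$ with $1\le\dim H_m\le R$. Let $B=\bigoplus B_m$ be positive and injective, and let $A\in K(H)^+$. Put $\xi_m:=s(B_m)$, $\eta:=s(A)$ and $p:=\dim\ker A\le\infty$. Then $B\in E(\mathscr U(A))$ if and only if $\tr B=\tr A$ and one of the following holds.
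\begin{enumerate}
\item[(a)] $\xi\prec_{(p)}\eta$ and all dual inequalities are strict.
\item[(b)] $p=\infty$, $\xi\prec\eta$, and some dual inequality is an equality.
\end{enumerate}
In particular, if $\tr B=\infty$, then $B\in E(\mathscr U(A))$ if and only if $\xi\prec_{(p)}\eta$.
\end{theorem}
\begin{proof}
We may assume that $B=\diag\xi$. Necessity follows from Propositions \ref{P:2.2} and \ref{P:5.1}. If $\tr B=\infty$, then $\xi(J)=\infty$ for every dual pair by Lemma \ref{L:2.1}(iii), and $\xi\prec\eta$ implies $\tr A=\infty$. This reduces the last statement to the first.

Assume (b) and the equality of the traces. Then $\xi$ is summable, and Theorem \ref{T:4.2} gives $G\in\mathscr V(A)$ with $E(G)=B$. By Proposition \ref{P:2.2}(ii), $\dim\ker G=\infty$, and so $G\in\mathscr U(A)$.

Assume (a) and the equality of the traces. Then $\eta$ is strictly positive, for otherwise $W=\C^k$ with $k$ large would give an equality. Fix a summable $w$ with $0\le w\le1$ for which $\eta$ has shift $q$ for all finite $q\le p$. If $p=\infty$, obtain $w$ by adding up sufficiently small tails of the sequences given for the individual $q$, and truncating at $1$.

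\emph{Step 1: the pattern and the modified eigenvalues.} Start with $T_0:=\Theta$, $\eta^0:=\eta$, $\Sigma_0:=\emptyset$ and $N_0=M_0'=0$. By Lemma \ref{L:6.3}, $(T_0,\eta^0)$ is regular. Suppose that $(T_{j-1},\eta^{j-1})$ is regular and that $T_{j-1}$ is cut along $(\Sigma_{j-1},N_{j-1})$, with $\Sigma_{j-1}\subset[1,M'_{j-1}]$. If $j\le p$, suppose also that $\eta^{j-1}$ has shift $q$ for all finite $q\le p-j+1$.

Choose $\kappa_j>M'_{j-1}$. If $j\le p$, choose it to satisfy the hypotheses of Lemma \ref{L:6.5}(ii), as we can by Lemma \ref{L:6.5}(i). Lemma \ref{L:6.4} gives $N_j$, $M_j$ and a matrix $T_j$ cut along $(\Sigma_j,N_j)$, where
\[
\Sigma_j=[1,\kappa_j]\cup(M_j-n(N_j)+\kappa_j,\,M_j].
\]
Let $\mu_j$ be the minimum of $1$ and of the eigenvalues of $B$ on $H^{N_j}$. Taking $N_j$ and then $M_j$ large, we arrange that $n(N_j)>\kappa_j$, $M_j\ge2n(N_j)$, and
\begin{align}
\sum_{N_{j-1}<m\le N_j}\xi_{m,1}&\ge2\kappa_j\eta_1+1\quad\text{if $\xi$ is nonsummable},\label{e:wide}\\
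n(N_j)\,\eta^{j-1}_{M_j-n(N_j)}&\le2^{-j}\mu_j .\label{e:late}
\end{align}
By Lemma \ref{L:6.4}(ii), no new pair of slack zero has appeared. If $j\le p$, apply Lemma \ref{L:6.5}(ii) to $(T_j,\eta^{j-1})$ with $\kappa_j$ and some $M_j'\ge M_j$, and call the new sequence $\eta^j$. If $j>p$, put $M_j':=M_j$ and $\eta^j:=\eta^{j-1}$. The induction continues.

We have $\|\eta^j-\eta^{j-1}\|_\infty\le\eta^{j-1}_{M'_j}\le2^{-j}$. So $\eta^j$ converges to some $\eta^\infty\in\co$, which agrees with $\eta^j$ on $[1,M_j']$. Also $\eta^\infty_1\le\eta_1$. Each step preserves the sum, so $\sum\eta^\infty_k\le\sum\eta_k$.

\emph{Step 2: the finite problems.} Fix $h$, and let $T$ be the leading $n(N_h)\times n(N_h)$ corner of $T_h$. We apply Proposition \ref{P:3.2} to $T$ with upper bound $\eta^\infty$. The first inequalities in \eqref{e:two} hold because $(T_h,\eta^h)$ is regular. If $\xi$ is summable, take $\eta^-:=0$. Otherwise let $\eta^-$ equal $\eta^\infty$ on $[1,\kappa_h]$ and $0$ afterwards. We check the second inequalities in this case.

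Call the rows in $[1,\kappa_j]\setminus\Sigma_{j-1}$ \emph{early of level $j$}, and those in $\Sigma_j\setminus[1,\kappa_j]$ \emph{late of level $j$}. Every row is of exactly one of these types, and rows of level $j$ are cut at $N_j$. By \eqref{e:late}, the sum of $\eta^\infty$ over the late rows of level $j$ is at most $2^{-j}\mu_j$. For a graded $V\subset H^{N_h}$ and $j\le h$, put $W_j:=\Ann_{\kappa_j}(T,V)$.

Suppose that some $W_j$ contains a vector that is not supported in $\Sigma_{j-1}$, and take the largest such $j$. As in Step 2 of Lemma \ref{L:6.4}, fewer than $\kappa_j$ of the indices $(m,1)$ with $N_{j-1}<m\le N_j$ belong to $I$. So $\xi(I^c)\ge\kappa_j\eta_1+1$ by \eqref{e:wide}. By \eqref{e:ann} and the maximality of $j$, every element of $K^c\cap(\kappa_j,\kappa_h]$ is late. Hence $\eta^-(K^c)\le\kappa_j\eta_1+1\le\xi(I^c)$.

Suppose that there is no such $j$. Then every element of $K^c\cap[1,\kappa_h]$ is late. If this set is not empty, let $j<h$ be the level of its least element. Then $W_{j+1}$ contains a nonzero vector, and it is supported in $\Sigma_j$. The rows in $\Sigma_j$ form a basis of $H^{N_j}$, so $V\not\supset H^{N_j}$. Hence
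\[
\xi(I^c)\ge\mu_j\ge\sum_{i\ge j}2^{-i}\mu_i\ge\eta^-(K^c).
\]
This proves \eqref{e:two}.

\emph{Step 3: the limit.} Proposition \ref{P:3.2} gives, for each $h$, an orthogonal matrix that follows $T$. Its rows $u_k$ therefore satisfy, for all $j<h$,
\begin{equation}\label{e:stair}
u_k\in H^{N_j}\quad(k\le\kappa_j),\qquad u_k\perp H^{N_j}\quad(k>M_j).
\end{equation}
So each row and each column is supported in a finite set that does not depend on $h$. Pass to a subsequence along which these matrices and the vectors $\hat\eta$ converge entrywise. The limit $U$ is orthogonal and satisfies \eqref{e:stair} for all $j$. Moreover $E(U^*(\diag\hat\eta)U)=B$ with $\hat\eta\le\eta^\infty$.

If $\xi$ is nonsummable, then $\hat\eta=\eta^\infty$ by the choice of $\eta^-$. If $\xi$ is summable, the same follows from $\sum\hat\eta_k=\tr B=\sum\eta_k\ge\sum\eta^\infty_k$. Thus
\begin{equation}\label{e:done}
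E\big(U^*(\diag\eta^\infty)U\big)=B .
\end{equation}

\emph{Step 4: restoring the kernel.} Let $\{g_i\}_{i\le p}$ be an orthonormal basis of $\ker A$. We construct orthonormal vectors $v_k$ in stages. After stage $j$, the vectors with $k\le M_j'$ have been chosen. Their orthogonal complement has an orthonormal basis made of vectors $f^j_k$, $k>M'_j$, and of the $g_i$ with $i>j$. In this basis the compression of $A$ is diagonal, with entries $\eta^j_k$ and $0$. At stage $0$ we use eigenvectors of $A$.

At stage $j$ put $v_k:=f^{j-1}_k$ for $M'_{j-1}<k\le M'_j$, except for $k=\kappa_j$ when $j\le p$. In that case apply Lemma \ref{L:5.2} on the closed span of $f^{j-1}_{\kappa_j}$, the $f_k^{j-1}$ with $k>M_j'$, and $g_j$, with
\[
\beta:=\langle\eta^{j-1}_{\kappa_j},\eta^{j-1}_{M'_j+1},\eta^{j-1}_{M'_j+2},\dots\rangle,\qquad\zeta:=\langle\eta^j_{M'_j+1},\eta^j_{M'_j+2},\dots\rangle .
\]
By the definition of $\eta^j$, these sequences interlace, $\sum(1-\zeta_k/\beta_k)<\infty$, and $\sum(\beta_k-\zeta_k)=\eta^j_{\kappa_j}$. Let $v_{\kappa_j}$ be the vector given by the lemma, and let the $f_k^j$ be eigenvectors of the resulting compression.

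The $v_k$ form a basis. Indeed, if $x$ is orthogonal to all of them, then $(Ax,x)\le2^{-j}\|x\|^2$ for all $j$, so $x=\sum c_ig_i$. The vector $v_{\kappa_j}$ is orthogonal to $g_i$ for $i>j$, but not to $g_j$. By induction, all $c_j$ vanish.

By construction $(Av_k,v_k)=\eta^\infty_k$. For $k<k'$ we have $(Av_k,v_{k'})=0$ unless $k=\kappa_j$ and $k'>M_j'$ for some $j$. In that case \eqref{e:stair} shows that no block $H_m$ meets the supports of both $u_k$ and $u_{k'}$. Let $G\in\mathscr U(A)$ be the operator whose matrix in the basis $\{u_k\}$ is the matrix of $A$ in the basis $\{v_k\}$. Its off-diagonal entries in this basis contribute nothing to $E(G)$, and so $E(G)=B$ by \eqref{e:done}.
\end{proof}

\begin{corollary}\label{C:7.2}
\begin{enumerate}
\item[(i)] If $p=0$ and the conditions of Theorem \ref{T:7.1} hold, then $\diag\xi=E(U^*(\diag\eta)U)$ for an orthogonal matrix $U$ with finitely many nonzero entries in each row and each column.
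\item[(ii)] Let $\xi,\eta\in\co$ be as in Theorem \ref{T:1.1}. Then $\xi=Q\eta$ for an orthostochastic matrix $Q$ with finitely many nonzero entries in each row and each column.
\item[(iii)] For these sequences and $p<\infty$, $\xi$ is a diagonal of $\diag\eta\oplus0_p$ if and only if for some summable $w\ge0$ and all large $n$,
\[
\sum_{k\le n}(\eta_k-\xi_k)\ge\sum_{k>n}\big((1-w_k)\eta_{k-p}-\eta_k\big)_+ .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Here $\eta^\infty=\eta$. Use \eqref{e:stair} and \eqref{e:done}.

(ii), (iii) For blocks of length one, the Horn pairs have $K=[1,|I|]$. So it is enough to show that the dual inequalities are strict, which is clear in the nonsummable case. In the summable case, suppose that $J_\Theta(W)$ omits exactly $z$ of the indices $(m,1)$. By Lemma \ref{L:2.1}(ii), $L(W)\subset(z,\infty)$. Hence
\[
\eta(L(W))<\sum_{k>z}\eta_k\le\sum_{k>z}\xi_k\le\xi(J_\Theta(W)).
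\]
For (ii), take $Q_{ik}:=U_{ki}^2$.
\end{proof}

\begin{remark}\label{R:7.3}
(i) The injectivity of $B$ is no restriction. If $G\ge0$ and $E(G)=B$, then $\ker B\subset\ker G$. Let $B_0$ be the restriction of $B$ to $(\ker B)^\perp$. Then $B\in E(\mathscr U(A))$ if and only if $B_0$ is the block diagonal of a positive compact operator with eigenvalue list $\eta$ and kernel of dimension $q$, for some $q$ with $q+\dim\ker B=\dim\ker A$. If $B$ has finite rank, Theorem \ref{T:4.2} decides this. Otherwise Theorem \ref{T:7.1} does, provided that the \emph{ranks} of the $B_m$ are bounded.

(ii) Corollary \ref{C:7.2}(iii) describes the same set of sequences as the theorems of \cite{BJ3}, so the two conditions are equivalent. That statement is not new, except in form. The new statements are the block theorems and the finiteness of the rows and columns.
\end{remark}

Theorem \ref{T:4.2} needs no bound on the block sizes, and one may ask whether Theorem \ref{T:7.1} does. We end by showing that it does, even in the simplest nonsummable case.

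\begin{example}\label{E:7.4}
\emph{Finite blocks with $\xi\prec\eta$ and $\sum\xi_{m,1}=\infty$ that do not occur for the injective operator $\diag\eta$.}
\end{example}
\begin{proof}
Let $b_i:=2^{-i^2}$, $k_0:=0$ and $k_i:=k_{i-1}+1/b_{i+1}$. Take as summands the operators $b_iQ_{k_i}$ for $i\ge1$, together with the rank-one operators $b_{i+1}f_kf_k^*$ for $k_{i-1}<k\le k_i$. Their sum is $\Lambda=\diag\eta$, where
\[
\eta_k=a_i:=b_{i+1}+\sum_{l\ge i}b_l\le b_i+3b_{i+1}\qquad(k_{i-1}<k\le k_i).
\]
Let $\xi$ consist of the eigenvalue lists of the summands, and let $\dim H_m$ be their ranks. By Theorem \ref{T:4.2}, $\xi\prec\eta$. The norms of the summands are not summable, so the dual inequalities are strict and both traces are infinite. Thus condition (a) of Theorem \ref{T:7.1} holds with $p=0$.

Suppose that $E(U^*\Lambda U)=\diag\xi$ for a unitary $U$. Let $P_m$ be the projection onto $H_m$. Then $\Lambda$ is the sum of the operators $\Lambda^{1/2}UP_mU^*\Lambda^{1/2}$, which have eigenvalue lists $\xi_m$. Removing one summand of rank one leaves $C=\Lambda^{1/2}(1-vv^*)\Lambda^{1/2}$ with $\|v\|=1$.

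Let $\zeta:=s(C)$. Interlacing gives $\zeta_k=\eta_k$ unless $k=k_i$ for some $i$. Since $C$ dominates a summand with $k_i$ eigenvalues equal to $b_i$, we have $\zeta_{k_i}\ge b_i$. By the product formula for the perturbation determinant \cite[Chapter IV]{GK}, for $t>0$,
\[
1-\big(\Lambda(\Lambda+t)^{-1}v,v\big)=\prod_k\frac{\zeta_k+t}{\eta_k+t}\ \ge\ \prod_i\frac{b_i}{a_i}\ >0 .
\]
The left side tends to $1-\|v\|^2=0$ as $t\to0$, a contradiction.
\end{proof}

\end{document}
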